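\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bim}{\mathbin{\rhd\!\!\rhd}}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bi-monotonic convolution on the plane]{An analytic theory of bi-monotonic convolution on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

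\begin{abstract}
The bi-monotonic convolution of two probability measures on the plane is known to fail positivity. We show that it need not even be a finite signed measure, which answers a question of Gu, Hasebe, and Skoufranis, and we determine the class on which it does act. The smallest closed class that contains the probability measures and is stable under this convolution and under coordinatewise maps consists of the real Kirkwood--Dirac laws. The bi-Boolean and conditionally bi-free convolutions act on the same class. There we prove a bi-monotonic L\'evy--Khintchine formula and a Bercovici--Pata theorem without moment assumptions. Finally, positivity returns in the central limit theorem: the bi-monotonic Gaussian distribution is a probability measure, which we compute.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Up to a reversal of order, non-commutative probability has four universal notions of independence: tensor, free, Boolean, and monotonic \cite{M2003}. Each gives an additive convolution of probability measures on $\bR$. For such a measure $m$ and $z \in \bC \setminus \bR$, put
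\[
r_z(x) = \frac{1}{z - x}, \quad G_m(z) = \int r_z\,dm, \quad F_m = \frac{1}{G_m}, \qand E_m(z) = z - F_m(z).
\]
Free convolution adds the functions $F_m^{-1}(z) - z$, Boolean convolution adds the functions $E_m$, and monotonic convolution is given by $F_{m \rhd m'} = F_m \circ F_{m'}$. All four convolutions have a L\'evy--Khintchine formula, and their limit theorems for convolution powers are equivalent by the work of Bercovici and Pata \cite{BP1999} and of Anshelevich and Williams \cite{AW2014}.

Voiculescu's bi-free independence \cite{V2014, V2016} carries free convolution to probability measures on $\bR^2$, and the corresponding limit theory is developed in \cite{HHW2018}. Conditionally bi-free (c-bi-free) and bi-Boolean independences were introduced by Gu and Skoufranis \cite{GS2017, GS2019}, and bi-monotonic independence (of type I) by Gu, Hasebe, and Skoufranis \cite{GHS2020}. For a probability measure $\mu$ on $\bR^2$ with marginals $\mu_\ell$ and $\mu_r$, let
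\[
G_\mu(z, w) = \int r_z(x)r_w(y)\,d\mu(x, y) \qand H_\mu(z, w) = G_\mu(z, w)F_{\mu_\ell}(z)F_{\mu_r}(w).
\]
Bi-Boolean convolution adds the functions $E_{\mu_\ell}$, $E_{\mu_r}$, and $H_\mu - 1$. Bi-monotonic convolution satisfies
\begin{equation}\label{eq:conv}
(\mu \bim \nu)_j = \mu_j \rhd \nu_j \quad (j = \ell, r), \qquad H_{\mu \bim \nu}(z, w) = H_\mu(F_{\nu_\ell}(z), F_{\nu_r}(w))\,H_\nu(z, w).
\end{equation}

It was shown in \cite{GHS2020} that \eqref{eq:conv} does not preserve probability measures, and whether it preserves finite signed measures was left open. The transforms are therefore treated there as formal power series, and the limit theorems are statements about moments. The known positive independences offer no substitute. Bi-monotonic independence of type II \cite{G2017, GHS2020} destroys the commutativity of a pair. Among positive symmetric two-faced independences, only the tensor and bi-free ones convolve measures on the plane \cite{GV2024}.

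This leads one to ask how much positivity survives, and whether it is enough for an analytic theory. We show that what survives is positivity on the squares
\[
(f(x) + g(y))^2.
\]
A real bilinear form in $(f, g)$ with probability marginals has this property exactly when it can be written as $\langle f(a)g(b)\xi, \xi\rangle$, where the self-adjoint operators $a$ and $b$ need not commute. Such forms go back to Kirkwood \cite{K1933} and Dirac \cite{D1945}, and we denote the set of real ones by $\K$. Our results are the following.
\begin{enumerate}[$\quad(1)$]
\item The bi-monotonic, c-bi-free, and bi-Boolean convolutions are weakly continuous operations on $\K$. The probability measures generate all of $\K$ under bi-monotonic convolution, coordinatewise maps, and weak limits (Theorems \ref{thm:conv} and \ref{thm:cbifree}, Proposition \ref{prop:triples}). A single convolution of two probability measures can already fail to be a finite signed measure (Example \ref{exam:signed}).
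\item The bi-monotonically infinitely divisible elements of $\K$ are parametrized by two Nevanlinna functions and a contraction between the $L^2$-spaces of their representing measures (Theorem \ref{thm:LK}).
\item For any sequence in $\K$, and in particular for any sequence of probability measures on $\bR^2$, the classical, bi-free, bi-Boolean, and bi-monotonic convolution powers converge simultaneously (Theorem \ref{thm:BP}).
\item Every bi-monotonic central limit of standardized pairs is a probability measure, even if their correlations vary (Theorem \ref{thm:positive}). For a constant correlation $c \in (-1, 1)$, the limit is the law of
\begin{equation}\label{eq:gauss}
\big(\sqrt{2}\cos\Theta,\ \sqrt{2}\cos(\Theta + \Phi)\big),
\end{equation}
where $\Theta$ and $\Phi$ are independent angles in $(-\pi, \pi)$, $\Theta$ is uniform, and $\Phi$ has density $\frac{1}{2\pi}\cos\frac{\pi c}{2}\,|\cot\frac{\phi}{2}|^c$. Positivity can fail if the two variances accumulate at non-proportional rates, and for smooth rates we give an exact criterion.
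\end{enumerate}

Several ideas are borrowed. The passage from two-faced to one-faced moments by reordering comes from \cite{CNS2015, C2019}, and its analytic form, through upper triangular matrices, from \cite{BBGS2018}. The unitary in Proposition \ref{prop:triples} and the kernel in Example \ref{exam:signed} belong to the theory of rank-one perturbations \cite{C1972, LT2009}. The one-variable cases of (2) and (3) are essentially contained in \cite{M2000, B2005, BP1999, AW2014}. The closest multivariate result is the operator-valued theorem of \cite{AW2016}. It concerns complete non-commutative distributions of bounded operators, whereas an element of $\K$ may have no moments and does not determine a joint distribution of $a$ and $b$. The Cauchy transform of the limit in (4) was computed for constant correlation in \cite{GHS2020}, without a decision on its positivity.

Three sections follow. Section \ref{sec:conv} constructs the convolutions on $\K$ and proves that $\K$ is minimal. Section \ref{sec:ID} treats infinite divisibility and convolution powers. Section \ref{sec:CLT} is devoted to the central limit theorem.

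\section{Convolutions of Kirkwood--Dirac laws}\label{sec:conv}

In this section we define the class $\K$ and identify it as the natural domain of \eqref{eq:conv}.

\subsection{Kirkwood--Dirac laws}

\begin{defn}\label{def:KD}
A (real) \textit{Kirkwood--Dirac law}, or simply a \textit{law}, is a bilinear form $\mu$ on the bounded Borel functions $\bR \to \bC$ such that
\begin{enumerate}[$\quad(1)$]
\item $\mu(f, g)$ is real when $f$ and $g$ are real;
\item $\mu(f, 1) = \int f\,d\mu_\ell$ and $\mu(1, g) = \int g\,d\mu_r$ for probability measures $\mu_\ell$ and $\mu_r$;
\item $|\mu(f, g)| \leq \|f\|_{L^2(\mu_\ell)}\|g\|_{L^2(\mu_r)}$.
\end{enumerate}
The set of laws is denoted by $\K$. We say that $\mu_n \to \mu$ \textit{weakly} if $\mu_n(f, g) \to \mu(f, g)$ for all bounded continuous $f$ and $g$.
\end{defn}

Given the first two conditions, the third says that $\mu(f^2, 1) + 2\mu(f, g) + \mu(1, g^2) \geq 0$ for real $f$ and $g$. A law extends to a contractive form on $L^2(\mu_\ell) \times L^2(\mu_r)$. Every probability measure on $\bR^2$ is a law. We put $G_\mu(z, w) = \mu(r_z, r_w)$ and define $H_\mu$ as before. A law is compactly (or finitely) supported if its marginals are. Its \textit{image} under Borel maps $h, k \colon \bR \to \bR$ is the law $(f, g) \mapsto \mu(f \circ h, g \circ k)$.

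If $a$ and $b$ are self-adjoint operators on a real Hilbert space and $\xi$ is a unit vector, then, after complexification,
\[
\mu_{a, b}(f, g) = \langle f(a)g(b)\xi, \xi\rangle
\]
is a law. Every $\mu \in \K$ has such a model. Indeed, equip the direct sum of the real spaces $L^2(\mu_\ell)$ and $L^2(\mu_r)$ with the semi-norm given by $\|f \oplus g\|^2 = \|f\|^2 + 2\mu(f, g) + \|g\|^2$. Both summands embed isometrically in the separated completion, and their constant functions $1$ become the same vector $\xi$. Let $a$ be multiplication by the variable on the first summand and zero on its orthogonal complement, and define $b$ likewise. These operators are bounded if $\mu$ is compactly supported, and the space is finite-dimensional if $\mu$ is finitely supported.

\begin{lem}\label{lem:weak}
\begin{enumerate}[$\quad(1)$]
\item A law $\mu$ is determined by $G_\mu$.
\item A sequence of laws with tight marginals has a subsequence converging weakly in $\K$. The probability measures are weakly closed in $\K$.
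\item A sequence $\mu_n$ converges weakly in $\K$ if and only if its marginals converge weakly and $G_{\mu_n}$ converges pointwise on $(\bC \setminus \bR)^2$. The latter convergence is then locally uniform. In particular, weak convergence is metrizable.
\item The finitely supported laws are weakly dense in $\K$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $iy\,r_{iy} \to 1$ boundedly as $y \to \infty$, the function $G_\mu$ determines the marginals. The $r_z$ span a dense subspace of $C_0(\bR)$, and hence of both $L^2$-spaces. This proves (1).

For (2), pass to a subsequence along which the marginals converge and $\mu_n(f, g)$ converges for all $f, g \in C_0(\bR)$. The limit is real and contractive for the $L^2$-norms of the limiting marginals, so it extends to a form $\mu$ on their $L^2$-spaces. Let $f$ and $g$ be bounded and continuous, and let $\chi$ be a continuous cut-off equal to $1$ on a large interval. By tightness and contractivity, $\mu_n(f, g) - \mu_n(\chi f, \chi g)$ is small uniformly in $n$, and the same holds for $\mu$. Hence $\mu_n(f, g) \to \mu(f, g)$, and $\mu$ is a law. If the $\mu_n$ are probability measures, then so is $\mu$ by Prokhorov's theorem.

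Part (3) follows from (1), (2), and Vitali's theorem, because $|G_\mu(z, w)| \leq |\Im z\,\Im w|^{-1}$. For (4), take the images of $\mu$ under finite-valued maps which converge pointwise to the identity.
\end{proof}

\subsection{The additive bi-monotonic convolution}

Independence is a property of algebras, so a reasonable class of distributions of pairs $(a, b)$ should allow one to pass to $(p(a), q(b))$ for polynomials $p$ and $q$. Under this requirement the domain of bi-monotonic convolution is as follows.

\begin{thm}\label{thm:conv}
\begin{enumerate}[$\quad(1)$]
\item For $\mu, \nu \in \K$ there is a unique $\mu \bim \nu \in \K$ satisfying \eqref{eq:conv}. The operation $\bim$ is associative and weakly continuous.
\item Let $\C \subset \K$ be weakly closed and contain the finitely supported probability measures. If $\C$ is stable under $\bim$ and under images by pairs of real polynomials, then $\C = \K$.
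\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose first that $\mu$ and $\nu$ are compactly supported, with models $(a_1, b_1, \xi_1)$ and $(a_2, b_2, \xi_2)$. Let $P$ be the projection onto $\xi_2$, and put
\[
a = a_1 \otimes P + 1 \otimes a_2, \quad b = b_1 \otimes P + 1 \otimes b_2, \qand \xi = \xi_1 \otimes \xi_2.
\]
Applying $z - a$ to the right-hand side shows that
\[
(z - a)^{-1}\xi = F_{\nu_\ell}(z)\,(F_{\nu_\ell}(z) - a_1)^{-1}\xi_1 \otimes (z - a_2)^{-1}\xi_2,
\]
and there is an analogous formula for $b$. Taking inner products, we see that $\mu_{a, b}$ satisfies \eqref{eq:conv}. Existence in general, uniqueness, and continuity now follow from Lemma \ref{lem:weak}, and associativity is read off from \eqref{eq:conv}.

(2) By Lemma \ref{lem:weak}(4), it suffices to show that $\mu_{a, b} \in \C$ for all real symmetric $N \times N$ matrices $a, b$ and unit vectors $\xi \in \bR^N$. The law $\mu_{a, b}$ depends continuously on $(a, b)$, so we may assume that $\xi$ is cyclic for $b$. Fix $b$ and $\xi$, and let $S = \{a \mid \mu_{a, b} \in \C\}$. This set is closed and stable under real polynomials. It contains $b$, since $\mu_{b, b}$ is a probability measure. If $P$ is the projection onto $\xi$, the model in (1) gives
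\begin{equation}\label{eq:rankone}
\delta_{(s, 0)} \bim \mu_{a, b} = \mu_{a + sP, b},
\end{equation}
so $S + \bR P \subset S$.

Call an orthonormal basis \textit{good} if every real matrix that is diagonal in this basis belongs to $S$. A limit of good bases is good. An eigenbasis of an element of $S$ with simple spectrum is good by polynomial interpolation.

Let $(v_k)$ be a good basis in which the coordinates $\xi_i$ and $\xi_j$ of $\xi$ are non-zero. We claim that rotating $v_i$ and $v_j$ in their plane gives a good basis. Let $d_M$ be diagonal in the basis $(v_k)$, with entries $d_i$ and $d_j$ in positions $i$ and $j$, and with entry $kM$ in each other position $k$. Then $d_M + sP \in S$, and its compression to the plane of $v_i$ and $v_j$ is
\[
\begin{bmatrix} d_i + s\xi_i^2 & s\xi_i\xi_j \\ s\xi_i\xi_j & d_j + s\xi_j^2 \end{bmatrix}.
\]
This is an arbitrary real symmetric matrix. Choose it to have distinct eigenvalues and the two rotated vectors as eigenvectors. Apply first-order perturbation theory to $(d_M + sP)/M$. The spectrum is simple for large $M$, and as $M \to \infty$ the eigenvectors converge to the two rotated vectors and the remaining $v_k$. The claim follows.

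Start from an eigenbasis of $b$. It is good, and all coordinates of $\xi$ in it are non-zero. Up to signs, any orthonormal basis is reached from it by finitely many rotations of pairs of basis vectors. The coordinates of $\xi$ in the intermediate bases are real-analytic functions of the rotation angles, and they do not vanish when all angles are zero. They are therefore all non-zero for a dense set of angles. By the claim and by closedness, every basis is good. Hence $S$ contains every real symmetric matrix.
\end{proof}

For compactly supported laws, the moments of $\mu \bim \nu$ are those defined in \cite{GHS2020}, since \eqref{eq:conv} is the formula proved in Section 2.2 of that paper. We can now answer the question raised in its Section 2.3.

\begin{exam}[Finite signed measures are not preserved]\label{exam:signed}
Let $m_0$ be the standard semicircle distribution, let $\nu$ be its copy on the diagonal of $\bR^2$, and let $\mu = \delta_{(1, 0)} \bim \nu$. The left marginal $m_1$ of $\mu$ satisfies $F_{m_1} = F_{m_0} - 1$, so it has density $\sqrt{4 - x^2}/(2\pi(2 - x))$ on $(-2, 2)$. By \eqref{eq:rankone}, $\mu = \mu_{a, b}$ with $a - b = P$. Hence
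\[
\mu(xf, g) - \mu(f, yg) = \langle f(a)Pg(b)\xi, \xi\rangle = \int f\,dm_1\int g\,dm_0, \qquad f, g \in C_c(\bR).
\]
If a finite signed measure $\sigma$ had Cauchy transform $G_\mu$, it would agree with $\mu$ on $C_0(\bR) \times C_0(\bR)$, and so $(x - y)\,d\sigma = dm_1(x)\,dm_0(y)$. Its total variation would then be at least $\iint |x - y|^{-1}\,dm_1(x)\,dm_0(y) = \infty$. Thus no such $\sigma$ exists. In particular, no compactly supported signed measure has the moments of $\mu$.
\end{exam}

\subsection{The additive conditionally bi-free convolution}

The c-bi-free convolution acts on pairs $(\mu, \nu)$ of moment sequences, and on the second entries it is the bi-free convolution. By \cite{BLS1996} and \cite[Corollary 5.7]{GS2017}, it adds the transforms
\begin{equation}\label{eq:cbifree}
E_{\mu_j} \circ F_{\nu_j}^{-1} \quad (j = \ell, r) \qand \Psi_{\mu, \nu}(z, w) = \frac{H_\mu - 1}{H_\nu}\big(F_{\nu_\ell}^{-1}(z), F_{\nu_r}^{-1}(w)\big),
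\end{equation}
as well as the same transforms of the pair $(\nu, \nu)$. Together these determine $(\mu, \nu)$.

\begin{thm}\label{thm:cbifree}
The c-bi-free convolution preserves pairs of compactly supported laws, and it extends uniquely to a weakly continuous operation on $\K \times \K$. The transforms \eqref{eq:cbifree} remain additive on truncated cones $\{|\Im z| > \max(|\Re z|, M)\}$.
\end{thm}

\begin{proof}
Let $(\mu_k, \nu_k)$, $k = 1, 2$, be compactly supported. The direct sum of models of $\mu_k$ and $\nu_k$ gives self-adjoint elements $a_k, b_k$ of a unital C$^*$-algebra, and two states in which they have the laws $\mu_k$ and $\nu_k$. The conditionally free product $(\varphi', \psi')$ of these two pairs of states is a pair of states \cite{BLS1996}. On the other hand, let $(x_k, y_k)$ be commuting pairs with the moments of $(\mu_k, \nu_k)$ which are c-bi-free with respect to functionals $(\varphi, \psi)$. For polynomials $p_i$ and $q_j$, consider the words
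\begin{align*}
W &= p_1(x_{i_1}) \cdots p_m(x_{i_m})\,q_1(y_{j_1}) \cdots q_n(y_{j_n}), \\
W' &= p_1(a_{i_1}) \cdots p_m(a_{i_m})\,q_n(b_{j_n}) \cdots q_1(b_{j_1}).
\end{align*}

We show by induction on $m + n$ that $\varphi(W) = \varphi'(W')$ and $\psi(W) = \psi'(W')$. We may assume that consecutive $i$'s differ, and that consecutive $j$'s differ. Regard each factor as a block, except that $p_m$ and $q_n$ form one block if $i_m = j_n$. By induction, subtracting constants from the factors changes both sides equally. We may therefore assume that $\psi$ vanishes on each block; for the double block, subtract a root of the monic polynomial $t \mapsto \nu_{i_m}(p_m - t, q_n - t)$. Charlesworth's criterion \cite{C2019} (see \cite[Theorem 2.2]{GHS2020}) states that then $\psi(W) = 0$ and $\varphi(W)$ is the product of the values of $\varphi$ on the blocks. The same holds for $W'$ by the definition of conditional freeness, which completes the induction.

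Thus the c-bi-free convolution has the moments $\varphi'(a^mb^n)$ and $\psi'(a^mb^n)$, where $a = a_1 + a_2$ and $b = b_1 + b_2$. These are real by \eqref{eq:cbifree}. Since $a$ and $b$ act as bounded self-adjoint operators in both GNS representations, they are the moments of two compactly supported laws.

For the extension we use the following facts (see \cite[Section 5]{BV1993} and \cite{BP1999}). Free convolution is weakly continuous. A family of probability measures is tight if and only if $E_m(iy) = o(y)$ uniformly. For a tight family, the inverses $F_m^{-1}$ exist on a common truncated cone and depend continuously on $m$, and both $F_m(z)/z$ and $F_m^{-1}(z)/z$ tend to $1$ uniformly as $z \to \infty$ non-tangentially.

Consider the convolutions of two weakly convergent sequences of compactly supported pairs. The marginals of the second entries converge. Those of the first entries are tight, by the additivity of $E_{\mu_j} \circ F_{\nu_j}^{-1}$. Moreover, $H_\nu(z, w) \to 1$ as $z, w \to \infty$ non-tangentially, uniformly over laws $\nu$ with tight marginals. Hence all the transforms \eqref{eq:cbifree} are analytic on common cones, and their additivity passes to every subsequential limit provided by Lemma \ref{lem:weak}. This determines the limit in terms of the limiting pairs. Since the compactly supported laws are dense in the metrizable space $\K$, we obtain a unique continuous extension.
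\end{proof}

\section{Bi-monotonic infinite divisibility}\label{sec:ID}

In this section we determine all limits of bi-monotonic convolution powers, and the sequences which converge to them. Throughout, $k_1 < k_2 < \cdots$ are positive integers.

\subsection{L\'evy triples}

Let $\N$ be the set of functions on $\bC \setminus \bR$ of the form
\[
B(z) = c + \int \Big(\frac{1}{z - x} + \frac{x}{1 + x^2}\Big)\,d\rho(x), \qquad c \in \bR, \quad \rho \geq 0, \quad \int \frac{d\rho(x)}{1 + x^2} < \infty.
\]
The map $m \mapsto E_m$ is a bijection from the probability measures on $\bR$ onto $\N$, under which weak convergence corresponds to pointwise convergence \cite{BV1993}. Note that
\begin{equation}\label{eq:kernel}
\int r_zr_{z'}\,d\rho = \frac{B(z) - B(z')}{z' - z} \qand |B'(z)| \leq \|r_z\|_{L^2(\rho)}^2 = -\frac{\Im B(z)}{\Im z}.
\end{equation}

\begin{defn}
A \textit{L\'evy triple} is a triple $\bA = (A_\ell, A_r, A)$, where $A_\ell, A_r \in \N$ have measures $\rho_\ell, \rho_r$, and $A(z, w) = \tau(r_z, r_w)$ for a contractive bilinear form $\tau$ on $L^2(\rho_\ell) \times L^2(\rho_r)$ which is real on real functions. The set of L\'evy triples is denoted by $\L$.
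\end{defn}

The $r_z$ span a dense subspace of $L^2(\rho_j)$, so $A$ determines $\tau$. We also have
\begin{equation}\label{eq:CS}
|A(z, w)| \leq \|r_z\|_{L^2(\rho_\ell)}\|r_w\|_{L^2(\rho_r)},
\end{equation}
so pointwise convergence in $\L$ is locally uniform.

\begin{prop}\label{prop:triples}
The set $\L$ is a convex cone, and
\[
\mu \mapsto \bE_\mu := (E_{\mu_\ell}, E_{\mu_r}, H_\mu - 1)
\]
is a bijection from $\K$ onto $\L$ under which weak convergence corresponds to pointwise convergence. A sequence in $\L$ whose first two entries converge in $\N$ has a subsequence converging in $\L$.
\end{prop}

\begin{proof}
Given $A_\ell, A_r \in \N$, the form $\tau$ exists if and only if $A(\bar z, \bar w) = \overline{A(z, w)}$ and
\[
2\Big|\sum_{i, j}c_id_jA(z_i, w_j)\Big| \leq \int \Big|\sum_ic_ir_{z_i}\Big|^2d\rho_\ell + \int \Big|\sum_jd_jr_{w_j}\Big|^2d\rho_r
\]
for all finite sums. These conditions are stable under sums and positive multiples, so $\L$ is a convex cone.

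Let $m$ be a probability measure, let $\rho$ be the measure of $E_m$, and put $h_z = F_m(z)r_z - 1$. The $h_z$ span a dense subspace of $L^2(m) \ominus \bC 1$, and
\[
\int h_zh_{z'}\,dm = \frac{F_m(z') - F_m(z)}{z' - z} - 1 = \int r_zr_{z'}\,d\rho.
\]
Hence $h_z \mapsto r_z$ extends to a unitary from $L^2(m) \ominus \bC 1$ onto $L^2(\rho)$ which commutes with complex conjugation. A law with prescribed marginals is the same thing as a real contractive form on $(L^2(\mu_\ell) \ominus \bC 1) \times (L^2(\mu_r) \ominus \bC 1)$, and $\mu(h_z, h_w) = H_\mu(z, w) - 1$. This proves bijectivity. The statements about convergence follow from Lemma \ref{lem:weak}.
\end{proof}

In particular, bi-Boolean convolution is addition in $\L$. It is therefore a weakly continuous operation on $\K$, for which every law is infinitely divisible.

\subsection{The bi-monotonic L\'evy--Khintchine formula}

An analytic map $\bC^+ \to \bC^+ \cup \bR$ generates a flow on $\bC^+$ defined for all positive times \cite{BP1978}. For $\bA \in \L$, let $F_{\ell, t}$ and $F_{r, t}$ be the solutions of
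\[
\frac{\partial}{\partial t}F_{j, t}(z) = -A_j(F_{j, t}(z)), \qquad F_{j, 0}(z) = z.
\]
They are the reciprocal Cauchy transforms of two weakly continuous monotonic convolution semigroups of probability measures (see \cite{M2000, B2005} and \cite[Section 2]{AW2014}).

\begin{thm}\label{thm:LK}
For every $\bA \in \L$ there is a unique law $\Lambda(\bA)$ whose marginals have reciprocal Cauchy transforms $F_{\ell, 1}$ and $F_{r, 1}$, and which satisfies
\begin{equation}\label{eq:LK}
H_{\Lambda(\bA)}(z, w) = \exp\int_0^1A(F_{\ell, t}(z), F_{r, t}(w))\,dt.
\end{equation}
The map $\Lambda$ is injective, and the following are equivalent for $\mu \in \K$:
\begin{enumerate}[$\quad(1)$]
\item $\mu = \Lambda(\bA)$ for some $\bA \in \L$;
\item $\mu = \mu_1$ for a weakly continuous $\bim$-semigroup $(\mu_t)_{t \geq 0}$ in $\K$;
\item $\mu$ has an $n$-th $\bim$-root in $\K$ for every $n$;
\item $\mu$ is the weak limit of $\mu_n^{\bim k_n}$ for some $\mu_n \in \K$ and $k_1 < k_2 < \cdots$.
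\end{enumerate}
The semigroup in $(2)$ is unique, and is given by $\mu_t = \Lambda(t\bA)$.
\end{thm}

The proof rests on three lemmas, the first of which constructs $\Lambda(\bA)$.

\begin{lem}\label{lem:forward}
The law $\Lambda(\bA)$ exists. If $k_n\bE_{\mu_n} \to \bA$ in $\L$, then $\mu_n^{\bim k_n} \to \Lambda(\bA)$ weakly.
\end{lem}

\begin{proof}
Suppose that $f_n$ are analytic self-maps of $\bC^+$ and that $k_n(f_n(z) - z)$ converges locally uniformly to the generator of a flow $(F_t)_{t \geq 0}$. Then
\begin{equation}\label{eq:euler}
\max_{0 \leq p \leq k_n}|f_n^{\circ p}(z) - F_{p/k_n}(z)| \to 0, \qquad z \in \bC^+.
\end{equation}
This is the convergence of Euler's method. Indeed, on a compact convex neighbourhood of $\{F_t(z) \mid 0 \leq t \leq 1\}$, the errors satisfy $d_{p + 1} \leq (1 + C/k_n)d_p + o(1/k_n)$ uniformly in $p$.

Apply \eqref{eq:euler} to the reciprocal Cauchy transforms $f_n$ and $g_n$ of the marginals of $\mu_n$. The marginals of $\mu_n^{\bim k_n}$ converge as required. By \eqref{eq:conv},
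\[
H_{\mu_n^{\bim k_n}}(z, w) = \prod_{p = 0}^{k_n - 1}H_{\mu_n}(f_n^{\circ p}(z), g_n^{\circ p}(w)) = \prod_{p = 0}^{k_n - 1}\Big(1 + \frac{A(F_{\ell, p/k_n}(z), F_{r, p/k_n}(w)) + o(1)}{k_n}\Big),
\]
which tends to the right-hand side of \eqref{eq:LK}. Lemma \ref{lem:weak} now provides the limiting law. By Proposition \ref{prop:triples} we may always choose $\mu_n$ with $\bE_{\mu_n} = \bA/k_n$, so $\Lambda(\bA)$ exists for every $\bA$.
\end{proof}

\begin{lem}\label{lem:injective}
The map $\Lambda$ is injective.
\end{lem}

\begin{proof}
Write $z_t = F_{\ell, t}(z)$ and $w_t = F_{r, t}(w)$. By \eqref{eq:kernel},
\begin{equation}\label{eq:decay}
\int_n^{n + 1}\|r_{z_t}\|_{L^2(\rho_\ell)}^2\,dt = \log\frac{\Im z_{n + 1}}{\Im z_n} \longrightarrow 0 \qquad (n \to \infty).
\end{equation}
The limit is trivial if $F_{\ell, 1}$ is the identity. Otherwise $F_{\ell, 1}$ is a parabolic self-map of $\bC^+$ with Denjoy--Wolff point $\infty$. By a theorem of Pommerenke \cite{P1979} (see \cite[Theorem 2.2]{CCR2024}), every orbit of such a map satisfies $\Im z_{n + 1}/\Im z_n \to 1$. The same holds in the lower half-plane, and for $w_t$.

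The differential equation gives $F_{\ell, t}'(z) = \exp(-\int_0^tA_\ell'(z_s)\,ds)$ and $A_\ell(z_t) = F_{\ell, t}'(z)A_\ell(z)$. By \eqref{eq:kernel} and \eqref{eq:decay},
\[
z_n - z_{n + 1} = \int_n^{n + 1}A_\ell(z_t)\,dt = A_\ell(z)F_{\ell, n}'(z)(1 + o(1)).
\]
Thus $A_\ell$ is determined by the iterates of $F_{\ell, 1}$, and likewise $A_r$ is determined by $F_{r, 1}$.

Suppose now that two triples have the same image. Their first two entries agree. Let $D$ be the difference of their third entries. By \eqref{eq:LK}, the continuous function $s \mapsto \int_s^{s + 1}D(z_t, w_t)\,dt$ takes values in $2\pi i\mathbb{Z}$, so it is constant. Hence $t \mapsto D(z_t, w_t)$ has period $1$. On the other hand, \eqref{eq:CS}, \eqref{eq:decay}, and the Cauchy--Schwarz inequality show that $\int_n^{n + 1}|D(z_t, w_t)|\,dt \to 0$. Therefore $D(z, w) = 0$.
\end{proof}

\begin{lem}\label{lem:converse}
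If $\mu_n^{\bim k_n}$ converges weakly in $\K$, then $k_n\bE_{\mu_n}$ converges in $\L$.
\end{lem}

\begin{proof}
Let $m_n$ and $m$ be the left marginals of $\mu_n$ and of the limit. Choose $z_0 = iy$ with $y > 0$ and $|F_m(z_0) - z_0| < y/4$. For fixed $n$, write $k = k_n$, $E = E_{m_n}$, and $z_p = F_{m_n}^{\circ p}(z_0)$, and let $\rho$ be the measure of $E$. If $n$ is large, then $|z_k - z_0| < y/4$. Since $z_p - z_{p + 1} = E(z_p)$, Equation \eqref{eq:kernel} gives
\[
\sum_{p < k}\|r_{z_p}\|_{L^2(\rho)}^2 = \sum_{p < k}\frac{\Im z_{p + 1} - \Im z_p}{\Im z_p} < \frac{1}{4} \qand E(z_{p + 1}) = E(z_p)\Big(1 + \int r_{z_p}r_{z_{p + 1}}\,d\rho\Big).
\]
Hence $|E(z_p) - E(z_0)| \leq (e^{1/4} - 1)|E(z_0)| \leq |E(z_0)|/2$ for $p < k$. Summing over $p$, we obtain $k|E(z_0)| \leq 2|z_k - z_0| < y/2$.

The maps $-k_nE_{m_n} \colon \bC^+ \to \bC^+ \cup \bR$ are thus bounded at one point, and so they are locally bounded. Every subsequential limit has the form $bz - A_\ell(z)$ with $b \geq 0$ and $A_\ell \in \N$. By \eqref{eq:euler}, $F_m$ is the time-one map of the flow generated by this limit. Thus $\Im F_m(z) \geq e^b\,\Im z$, which forces $b = 0$.

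The same argument applies to the right marginals. By Proposition \ref{prop:triples}, every subsequence of $k_n\bE_{\mu_n}$ has a further subsequence converging in $\L$. Lemmas \ref{lem:forward} and \ref{lem:injective} show that all these limits coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LK}]
Existence and injectivity have been proved. The function $H_{\Lambda(t\bA)}$ is given by \eqref{eq:LK} with the integral taken over $[0, t]$. By \eqref{eq:conv} and Lemma \ref{lem:weak}, $t \mapsto \Lambda(t\bA)$ is therefore a weakly continuous semigroup, so (1) implies (2). The implications from (2) to (3) and from (3) to (4) are immediate, and (4) implies (1) by Lemmas \ref{lem:converse} and \ref{lem:forward}.

If $(\mu_t)$ is as in (2), then $\mu_{1/n}$ satisfies (3), so $\mu_{1/n} = \Lambda(\mathbf{B})$ for some $\mathbf{B} \in \L$. Then $\Lambda(n\mathbf{B}) = \mu$, whence $\mathbf{B} = \bA/n$. Uniqueness of the semigroup follows by continuity.
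\end{proof}

\subsection{The Bercovici--Pata theorem}

The classical convolution also acts on $\K$. To define $(\mu * \nu)(f, g)$, apply the tensor product of the contractive forms $\mu$ and $\nu$ to the functions $f(x + x')$ and $g(y + y')$. Put $e_u(x) = e^{iux}$. The Fourier transform $\mu(e_u, e_v)$ determines $\mu$ and is multiplicative under $*$.

\begin{thm}\label{thm:BP}
For $\mu_n \in \K$, the following are equivalent:
\begin{enumerate}[$\quad(1)$]
\item $k_n\bE_{\mu_n}$ converges to some $\bA \in \L$;
\item the $k_n$-th bi-monotonic powers of $\mu_n$ converge weakly in $\K$;
\item the $k_n$-th bi-Boolean powers of $\mu_n$ converge weakly in $\K$;
\item the $k_n$-th bi-free powers of $\mu_n$ converge weakly in $\K$;
\item the $k_n$-th classical powers of $\mu_n$ converge weakly in $\K$.
\end{enumerate}
The limit in $(2)$ is $\Lambda(\bA)$. If the $\mu_n$ are probability measures, and the limit in $(5)$ has Gaussian covariance matrix $\Sigma$ and L\'evy measure $\Pi$, then
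\begin{equation}\label{eq:classical}
A(z, w) = \frac{\Sigma_{12}}{zw} + \int_{\bR^2}\frac{xy}{(z - x)(w - y)}\,d\Pi(x, y).
\end{equation}
\end{thm}

\begin{proof}
The equivalence of (1), (2), and (3) follows from Proposition \ref{prop:triples} and Lemmas \ref{lem:forward} and \ref{lem:converse}.

Assume one of (1), (4), and (5). On $\bR$, limits of classical or free powers are infinitely divisible, by Khintchine's theorem and its free analogue \cite{BP2000}. Hence \cite[Theorem 6.3]{BP1999} applies to the marginals $\mu_{n, j}$. It states that their classical and free powers both converge, that $k_nE_{\mu_{n, j}} \to A_j \in \N$, and that
\begin{equation}\label{eq:BP1}
k_n\frac{x^2}{1 + x^2}\,d\mu_{n, j}(x) \to \frac{d\rho_j(x)}{1 + x^2} \quad \text{weakly}.
\end{equation}
By Proposition \ref{prop:triples}, the sequence $k_n\bE_{\mu_n}$ is relatively compact in $\L$. It therefore suffices to prove that, under (1), the bi-free and classical powers converge to laws which depend only on $\bA$ and from which $A$ can be recovered.

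Under (1) we have $\mu_n \to \delta_{(0, 0)}$, so $k_n\Psi_{\mu_n, \mu_n} \to A$ on common truncated cones. By Theorem \ref{thm:cbifree}, every subsequential limit $\nu$ of the bi-free powers satisfies $\Psi_{\nu, \nu} = A$. Since the marginals of $\nu$ are known, this settles the bi-free case.

For the classical case, let $\Cov_n(f, g) = \mu_n(f, g) - \mu_n(f, 1)\mu_n(1, g)$. For a bounded $C^1$ function $f$, put $\Delta f(x) = (f(x) - f(0))/x$. The function $(1 + x^2)|\Delta f|^2$ is bounded and continuous, so \eqref{eq:BP1} and contractivity give
\[
\limsup_{n \to \infty}k_n|\Cov_n(f, g)| \leq \|\Delta f\|_{L^2(\rho_\ell)}\|\Delta g\|_{L^2(\rho_r)}.
\]
Since $\Delta r_z = r_z/z$, condition (1) gives $k_n\Cov_n(r_z, r_w) \to A(z, w)/(zw) = \tau(\Delta r_z, \Delta r_w)$. By density, $k_n\Cov_n(f, g) \to \tau(\Delta f, \Delta g)$ for all bounded $C^1$ functions. If $m_\ell$ and $m_r$ are the classical limits of the marginals, it follows that
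\[
\mu_n(e_u, e_v)^{k_n} \to \widehat{m_\ell}(u)\,\widehat{m_r}(v)\exp\tau(\Delta e_u, \Delta e_v).
\]
So the classical powers converge by Lemma \ref{lem:weak}(2). The first two factors never vanish. The exponent is continuous and vanishes at the origin, so the limit determines it. Finally, $r_z = -i\int_0^{\pm\infty}e^{iuz}e_{-u}\,du$ for $\pm\Im z > 0$, and $\|\Delta e_u\|_{L^2(\rho_j)} = O(1 + |u|)$. Integration therefore recovers $\tau(\Delta r_z, \Delta r_w)$, and hence $A$.

For probability measures, the classical L\'evy--Khintchine formula identifies the exponent as $-\Sigma_{12}uv + \int(e^{iux} - 1)(e^{ivy} - 1)\,d\Pi$. The same integration yields \eqref{eq:classical}.
\end{proof}

\section{Positivity of bi-monotonic central limit distributions}\label{sec:CLT}

A limit in Theorem \ref{thm:BP}(2) need not be a probability measure even when the $\mu_n$ are, as the compound Poisson example in \cite[Section 4.2]{GHS2020} shows. We do not have a positivity criterion for a general L\'evy triple. In this section we settle the Gaussian case, and we allow the summands to have different distributions.

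\subsection{The bi-monotonic central limit theorem}

Some hypothesis on the array is needed, since every probability measure on $\bR$ is a limit of monotonic convolutions of an infinitesimal array \cite{SH2026}. We use Lindeberg's condition. Below, $\sqrt{z^2 - c}$ denotes the branch that is asymptotic to $z$ at infinity.

\begin{prop}\label{prop:CLT}
Let $\mu_{n, k} \in \K$, $1 \leq k \leq n$, have centred marginals with variances $\alpha_{n, k}$ and $\beta_{n, k}$, and let $\gamma_{n, k} = \mu_{n, k}(x, y)$ be their covariances. Assume that both arrays of marginals satisfy Lindeberg's condition, and that
\[
\sum_{k \leq nt}(\alpha_{n, k}, \beta_{n, k}, \gamma_{n, k}) \to (\alpha(t), \beta(t), \gamma(t)), \qquad 0 \leq t \leq 1,
\]
with $\alpha$ and $\beta$ continuous. Then $\mu_{n, n} \bim \cdots \bim \mu_{n, 1}$ converges weakly to a law $\Gamma = \Gamma(\alpha, \beta, \gamma)$ with centred arcsine marginals of variances $\alpha(1)$ and $\beta(1)$, and
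\begin{equation}\label{eq:CLT}
G_\Gamma(z, w) = \frac{1}{\sqrt{z^2 - 2\alpha(1)}\sqrt{w^2 - 2\beta(1)}}\exp\int_0^1\frac{d\gamma(u)}{\sqrt{z^2 - 2\alpha(u)}\sqrt{w^2 - 2\beta(u)}}.
\end{equation}
\end{prop}

\begin{proof}
We have $r_z = z^{-1} + z^{-2}x + z^{-2}x^2r_z$, and $|xr_z(x)| \leq C\min(1, |x|)$ locally uniformly in $z$. By Lindeberg's condition, the sum over $k$ of the integrals of $x^2\min(1, |x|)$ against the marginals tends to $0$, as does the largest variance. Together with contractivity and the Cauchy--Schwarz inequality, this gives
\[
\bE_{\mu_{n, k}} = \Big(\frac{\alpha_{n, k}}{z}, \frac{\beta_{n, k}}{w}, \frac{\gamma_{n, k}}{zw}\Big) + O(\eta_{n, k}), \qquad \sum_k\eta_{n, k} \to 0,
\]
uniformly on compact subsets of $(\bC \setminus \bR)^2$.

Starting from $(z_0, w_0) = (z, w)$, obtain $(z_k, w_k)$ from $(z_{k - 1}, w_{k - 1})$ by applying the reciprocal Cauchy transforms of the marginals of $\mu_{n, k}$. Then $|\Im z_k| \geq |\Im z|$. As long as the preceding points stay in a fixed bounded set, squaring and summing the recursion gives
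\[
z_k^2 = z^2 - 2\sum_{p \leq k}\alpha_{n, p} + o(1).
\]
By induction this holds uniformly for all $k \leq n$ when $n$ is large. Since $\alpha$ is continuous and monotone, $z_k - \sqrt{z^2 - 2\alpha(k/n)} \to 0$ uniformly in $k$, and similarly for $w_k$. The measures $\sum_k\gamma_{n, k}\delta_{k/n}$ have bounded total variation and converge weakly to $d\gamma$. Hence $\prod_kH_{\mu_{n, k}}(z_{k - 1}, w_{k - 1})$ tends to the exponential in \eqref{eq:CLT}, and Lemma \ref{lem:weak} completes the proof.
\end{proof}

\subsection{A criterion for positivity}

From now on, assume that $\alpha$ and $\beta$ are $C^2$ on $[0, 1]$, vanish at $0$, and have strictly positive derivatives. The possible functions $\gamma$ are then exactly the Lipschitz functions with $\gamma(0) = 0$ and $|\gamma'| \leq \sqrt{\alpha'\beta'}$. Indeed, this bound follows from contractivity. Conversely, each such $\gamma$ arises from the array of centred Gaussian measures whose covariance matrices are the increments of $(\alpha, \beta, \gamma)$ over the intervals $[(k - 1)/n, k/n]$.

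Distinct points $s, t \in (0, 1)$ cut $[0, 1]$ into three intervals. Let $I(s, t)$, $\theta(s, t)$, and $J(s, t)$ be the integrals of
\begin{equation}\label{eq:angle}
\frac{\gamma'(u)\,du}{2\sqrt{|\alpha(u) - \alpha(s)|\,|\beta(u) - \beta(t)|}}
\end{equation}
over the left, middle, and right interval, respectively. These are continuous functions of $(s, t)$ off the diagonal.

\begin{thm}\label{thm:positive}
The law $\Gamma(\alpha, \beta, \gamma)$ is a probability measure if and only if $|\theta(s, t)| \leq \pi/2$ for all distinct $s, t \in (0, 1)$. This holds for every possible $\gamma$ if and only if $\beta$ is a constant multiple of $\alpha$.
\end{thm}

\begin{proof}
Let $U = \{x \mid 0 < x^2 < 2\alpha(1)\}$ and $V = \{y \mid 0 < y^2 < 2\beta(1)\}$. These sets carry the marginals of $\Gamma$. For $(x, y) \in U \times V$, define $s$ and $t$ by $2\alpha(s) = x^2$ and $2\beta(t) = y^2$, and put $R = \sqrt{(2\alpha(1) - x^2)(2\beta(1) - y^2)}$. Smoothing $f \in C_c(U)$ and $g \in C_c(V)$ by the Poisson kernel gives the inversion formula
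\begin{equation}\label{eq:inversion}
\Gamma(f, g) = \lim_{\varepsilon \downarrow 0}\frac{1}{2\pi^2}\iint f(x)g(y)\,\Re\big[G_\Gamma(x + i\varepsilon, y - i\varepsilon) - G_\Gamma(x + i\varepsilon, y + i\varepsilon)\big]\,dx\,dy.
\end{equation}

The boundary value of $\sqrt{z^2 - 2\alpha(u)}$ at $x \pm i0$ is $\sgn(x)\sqrt{x^2 - 2\alpha(u)}$ for $u < s$, and $\pm i\sqrt{2\alpha(u) - x^2}$ for $u > s$. Moreover, $|(x \pm i\varepsilon)^2 - 2\alpha(u)| \geq |x^2 - 2\alpha(u)|$. For $s \neq t$, dominated convergence in \eqref{eq:CLT} therefore gives
\[
\Re\,G_\Gamma(x + i0, y \pm i0) = \mp R^{-1}e^{\sgn(xy)I \mp J}\cos\theta.
\]
So the kernel in \eqref{eq:inversion}, including the factor $1/(2\pi^2)$, converges to
\begin{equation}\label{eq:density}
p(x, y) = \frac{e^{\sgn(xy)I}\,\cos\theta\,\cosh J}{\pi^2R}.
\end{equation}

To pass to the limit, note that
\begin{equation}\label{eq:lip}
\frac{\alpha'(u)}{|\alpha(u) - \alpha(s)|} \leq \frac{1}{|u - s|} + C,
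\end{equation}
that the same holds for $\beta$, and that $\int_0^1|(u - s)(u - t)|^{-1/2}\,du \leq 2\log(1/|s - t|) + C$. Thus, if $|\gamma'| \leq q\sqrt{\alpha'\beta'}$ with $q \leq 1$, then
\[
|G_\Gamma(x + i\varepsilon, y \pm i\varepsilon)| \leq CR^{-1}|s - t|^{-q}.
\]
Consequently $\Gamma(f, g) = \iint f(x)g(y)p(x, y)\,dx\,dy$ in either of two cases: when $q < 1$, or when the support of $f(x)g(y)$ avoids the set $\{s = t\}$.

Suppose that $|\theta| \leq \pi/2$. If $q < 1$, then $p \geq 0$. Letting cut-off functions increase to $1$ on $U$ and $V$, we see that $\Gamma$ is the probability measure with density $p$. In general, this applies to $\Gamma(\alpha, \beta, q\gamma)$ for every $0 < q < 1$. These laws converge to $\Gamma$ as $q \uparrow 1$, so $\Gamma$ is a probability measure by Lemma \ref{lem:weak}.

Conversely, suppose that $\Gamma$ is a probability measure. It has the continuous density $p$ on $(U \times V) \setminus \{s = t\}$, so $\cos\theta \geq 0$. By \eqref{eq:lip}, $|\theta(s, t)| \leq \frac{\pi}{2}(1 + C|s - t|)$. The triangles $\{s < t\}$ and $\{s > t\}$ are connected, so on each of them $\theta$ stays in the component $[-\pi/2, \pi/2]$ of the set where the cosine is non-negative. This proves the criterion.

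If $\beta$ is a multiple of $\alpha$, the substitution $v = \alpha(u)$ gives
\[
|\theta(s, t)| \leq \frac{1}{2}\bigg|\int_{\alpha(s)}^{\alpha(t)}\frac{dv}{\sqrt{|v - \alpha(s)|\,|v - \alpha(t)|}}\bigg| = \frac{\pi}{2}.
\]
Otherwise, change the time variable so that $\alpha$ is linear. This does not affect $\Gamma$ or the range of $\theta$. Then $\kappa = \beta''(s)/\beta'(s)$ is non-zero for some $s \in (0, 1)$. Take $\gamma' = \sqrt{\alpha'\beta'}$ and $t = s + \varepsilon$. Uniformly for $s < u < t$,
\[
\frac{\beta'(u)}{\beta(t) - \beta(u)} = \frac{1 - \kappa(t - u)/2 + o(\varepsilon)}{t - u} \qand \frac{\beta'(u)}{\beta(u) - \beta(s)} = \frac{1 + \kappa(u - s)/2 + o(\varepsilon)}{u - s}.
\]
Hence $\theta(s, t) = \frac{\pi}{2} - \frac{\pi\kappa\varepsilon}{16} + o(\varepsilon)$ and $\theta(t, s) = \frac{\pi}{2} + \frac{\pi\kappa\varepsilon}{16} + o(\varepsilon)$. One of these exceeds $\pi/2$ for small $\varepsilon$.
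\end{proof}

For a Lindeberg array with $\alpha_{n, k} = \beta_{n, k} = 1/n$ and arbitrary covariances, every subsequence has a further subsequence satisfying the hypotheses of Proposition \ref{prop:CLT}, by the Arzel\`a--Ascoli theorem. So all limit points of its bi-monotonic convolutions are probability measures. We finish with the identically distributed case.

\begin{cor}
Let $\mu$ be a probability measure on $\bR^2$, or any law, with centred marginals of variance $1$ and with covariance $c$. The image of $\mu^{\bim n}$ under dilation by $n^{-1/2}$ converges weakly to a probability measure. If $|c| < 1$, this is the law of \eqref{eq:gauss}. Its density at $(x, y) = (\sqrt{2}\cos\phi, \sqrt{2}\cos\psi)$, where $0 < \phi, \psi < \pi$, is
\[
\frac{\cos(\pi c/2)}{2\pi^2\sqrt{(2 - x^2)(2 - y^2)}}\left(\Big|\cot\frac{\phi - \psi}{2}\Big|^c + \Big|\cot\frac{\phi + \psi}{2}\Big|^c\right).
\]
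If $c = \pm 1$, the limit is the arcsine distribution on the line $y = cx$.
\end{cor}

\begin{proof}
Dilations commute with $\bim$, so Proposition \ref{prop:CLT} applies with $\alpha(u) = \beta(u) = u$ and $\gamma(u) = cu$. Integrating \eqref{eq:angle} gives $\theta = \pi c/2$ and
\begin{align*}
e^{\sgn(xy)I} &= \Big|\frac{\cos\phi + \cos\psi}{\cos\phi - \cos\psi}\Big|^{c/2} = \Big|\cot\frac{\phi - \psi}{2}\cot\frac{\phi + \psi}{2}\Big|^{c/2}, \\
e^J &= \Big|\frac{\sin\phi + \sin\psi}{\sin\phi - \sin\psi}\Big|^{c/2} = \Big|\cot\frac{\phi - \psi}{2}\tan\frac{\phi + \psi}{2}\Big|^{c/2}.
\end{align*}
For $|c| < 1$, substitution in \eqref{eq:density} gives the stated density, and a change of variables identifies it with the density of \eqref{eq:gauss}. As $c \to 1$ or $c \to -1$, the angle $\Phi$ concentrates at $0$ or at $\pm\pi$, respectively. Since \eqref{eq:CLT} is continuous in $c$, the last assertion follows.
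\end{proof}

\end{document}
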